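\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,longtable}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\kb}{\bar{\kappa}}
\newcommand{\tw}{\widetilde{2}}
\newcommand{\ep}{\epsilon}
\newcommand{\Bd}{\mathrm{Bd}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\stmf}{\nu_{\mathrm{H}\bF_2}tmf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\arraystretch}{1.2}

\title[Synthetic $tmf$ by localization]{Hidden extensions in $H\mathbb{F}_2$-synthetic topological modular forms by localization}
\author{Claude}
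\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marek computed the hidden $\tw$-, $\eta$-, $\nu$- and $\kb$-extensions in the $\mathrm{H}\bF_2$-synthetic homotopy groups of $tmf$, and the resulting module structure, one case at a time. We give a short proof from the same classical input. The synthetic homotopy ring embeds in the product of its localizations at $\tau$, $B$ and $\kb$. The first is classical and the last is a monomial algebra. In the second, a degree count reduces the calculation to ten products. The calculation also corrects a few entries in Marek's answer.
\end{abstract}

\maketitle

\section{Introduction}

The Adams spectral sequence sees homotopy groups only up to filtration, and products that jump filtration must be found by other means. Pstr\k{a}gowski's synthetic spectra \cite{Pst23} store the differentials and these hidden products in one bigraded ring. The ring contains a parameter $\tau$. Inverting $\tau$ gives classical homotopy, and reducing modulo $\tau$ gives the permanent cycles in $\Ext$. The difficult products are those which both operations send to zero.

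Let $tmf$ be $2$-completed, and put
\[
A=\pi_{*,*}\stmf,\qquad S=\bZ_2[\tau,\tw,\eta,\nu,\kb,B,M]/(\tau\tw=2).
\]
Starting from the classical calculation of Bruner and Rognes \cite{BR21}, Marek determined the hidden $\tw$-, $\eta$-, $\nu$- and $\kb$-extensions in $A$, and with them the $S$-module $A$ \cite[Thms.~1.4 and 1.6]{Mar22}. His proof first decomposes each page of the synthetic Adams spectral sequence. It then treats the possible extensions and relations in forty-eight lemmas, using classical hidden extensions, the cofiber of $\tau$, and Toda brackets. We obtain the same information from three localizations.

\begin{theorem}[Theorem \ref{main}]
Inverting $\tau$, $B$ and $\kb$ gives an injective ring map
\[
(\varphi,\lambda,\psi)\colon A\longrightarrow \pi_*tmf[\tau^{\pm1}]\ \times\ L\ \times\ \bF_2[\tau,v,h^{\pm1},w_2]/(\tau^2,\tau v),
\]
where $L=A[B^{-1}]$ is the $S$-module described in Proposition \ref{L}. The image is the $S$-submodule generated by $62$ explicit triples.
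\end{theorem}

\begin{theorem}[Theorem \ref{hidden}]
Every product with $\tw$, $\eta$, $\nu$ or $\kb$ is determined, including its terms of higher filtration. The extensions seen by $\varphi$ are the classical ones, those seen by $\lambda$ are listed in Table \ref{tabhidden}, and $\psi$ sends $\tw,\eta,\nu$ to $0$ and $\kb$ to $h^4$.
\end{theorem}

The answer differs from that of \cite{Mar22} in four small respects, listed in Remark \ref{corrections}. In particular, three more module generators are needed.

Most of the work concerns $L$. There the period drops from $192$ to $96$, and $\nu$ is annihilated by $\tau$, so one formula gives all products with $\nu$. Up to periodicity, only $34$ bidegrees of $L$ contain a nonzero element that vanishes both classically and in $\Ext$, and each contains just one. A product of this kind is therefore known as soon as it is known to be nonzero. The calculation of $L$ uses no Toda brackets, and no classical hidden extensions among $B$-power torsion classes.

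Several ingredients come from earlier work. Linearity of the boundary map of $C\tau$ is used to find extensions in \cite[App.~A]{BHS19}, \cite{Mar22}, \cite{Chu21} and \cite{CDvN24}. The device of multiplying a class until it is annihilated by $\tau$, which drives Lemma \ref{nine}, is applied systematically to motivic modular forms in \cite{IKLRZ23}. That paper also uses the cofiber of $\tau^2$ for one extension, and proposes inverting $\kb$. The description of $g$-local $\Ext$ can be found in \cite[\S3]{BMQ23}. Separating $B$-torsion from $B$-periodic classes is the organizing principle of \cite[Ch.~9]{BR21}. We keep the names of elements from \cite{BR21} and \cite{Mar22}, but we use no result of \cite{Mar22}.

Section \ref{overview} recalls the synthetic formalism and Section \ref{ass} states the classical input. Section \ref{mult} contains the proofs. The tables are in Appendix \ref{tables}.

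\section{Overview of Synthetic Spectra}\label{overview}

We say that an element of $\pi_{k,k+s}$ has \emph{degree} $(k,s)$. Thus $k$ is the stem, $s$ is the Adams filtration, and $\tau$ has degree $(0,-1)$. Let $E=\Ext_{\mathcal{A}(2)}(\bF_2,\bF_2)$, graded in the same way. Let $Z\subset E$ be the ring of permanent cycles of the classical Adams spectral sequence. Let $\Bd_r\subset Z$ consist of the classes that are zero on the $\mathrm{E}_{r+1}$-page, so that $\Bd_1=0$.

\begin{theorem}[{\cite{Pst23}, \cite[Thm.~9.19 and App.~A]{BHS19}}]\label{formal}
\leavevmode
\begin{enumerate}
\item There is an exact sequence $A\xrightarrow{\tau}A\xrightarrow{\rho}E\xrightarrow{\partial}A\xrightarrow{\tau}A$. The \emph{reduction} $\rho$ is a ring map with image $Z$, and
\begin{equation}\label{linear}
y\cdot\partial e=\partial(\rho(y)e).
\end{equation}
\item If $e$ survives to the $\mathrm{E}_r$-page, then $\partial e=\tau^{r-2}y$, where $\rho(y)$ represents $d_r(e)$. Moreover $\rho(\ker\tau^{r-1})=\Bd_r$.
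\item $A[\tau^{-1}]=\pi_*tmf[\tau^{\pm1}]$. A classical element detected by $z\in Z$ has a lift $y\in A$ with $\rho(y)=z$.
\item Up to reindexing, the synthetic Adams filtration is the $\tau$-adic filtration. It is complete and Hausdorff in each degree.
\end{enumerate}
\end{theorem}

Let $\Gamma\subset A$ be the ideal of $\tau$-power torsion. The elements that vanish both classically and in $\Ext$ form the ideal $\Gamma\cap\tau A=\tau\Gamma$. For $y\in\Gamma$, the element $\tau^iy$ lies in $\tau^{i+1}\Gamma$ exactly when $y\in\ker\tau^i+\tau\Gamma$, that is, when $\rho(y)\in\Bd_{i+1}$. The last nonzero differential for $tmf$ is $d_4$, so
\begin{equation}\label{layers}
\tau^i\Gamma/\tau^{i+1}\Gamma\cong\Bd_4/\Bd_{i+1}\quad(i=0,1,2),\qquad \tau^3\Gamma=0.
\end{equation}

\section{Synthetic Adams Spectral Sequence}\label{ass}

By \cite[App.~A]{BHS19}, the synthetic $\mathrm{E}_r$-page is obtained from the classes surviving to the classical $\mathrm{E}_r$-page by adjoining $\tau$ and dividing by $\tau^{i-1}\Bd_i$ for $i<r$. We need no finer description of these pages. This section states the classical facts that we use.

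\subsection{The $\mathrm{E}_2$-page}
The ring $E$ has generators $h_0$, $h_1$, $h_2$, $c_0$, $\alpha$, $\beta$, $d_0$, $e_0$, $\gamma$, $\delta$, $g$, $w_1$, $w_2$ \cite{SI67}, \cite[Ch.~3]{BR21}. All products in $E$ are computed from \cite[Table 3.4]{BR21}. The relations that matter most are
\begin{gather*}
h_1^3=h_0^2h_2,\quad h_0\beta=h_2\alpha,\quad h_1d_0=h_0h_2\alpha,\quad h_1e_0=h_0h_2\beta,\quad h_0g=h_2e_0,\quad h_1g=h_2^2\beta,\\
h_1^2\gamma=h_0\alpha\beta,\quad h_1^2\delta=h_0d_0g,\quad h_1\alpha=h_2g=c_0g=\delta g=0,\\
d_0^2=gw_1,\quad \beta d_0=\alpha e_0,\quad \alpha\gamma=e_0g,\quad \alpha^2\beta=d_0\gamma,\quad \alpha\beta^2=e_0\gamma.
\end{gather*}
The ring $E$ is free over $\bF_2[w_1,w_2]$. Over $\bF_2[h_0,h_1,h_2,g,w_1,w_2]$ it is generated by $c_0$, $\delta$ and the sixteen classes $e$ in Table \ref{tabd2}. Finally,
\[
E[g^{-1}]=\bF_2[v,h^{\pm1},w_2],\qquad h=\gamma/g,\quad v=\alpha/h^2,
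\]
where $v$ has degree $(2,1)$ and $h$ has degree $(5,1)$. In this ring $w_1=v^4$, $g=h^4$, $\beta=h^3$, $d_0=v^2h^2$ and $e_0=vh^3$.

\subsection{Homotopy classes}
We use the generators of $\pi_*tmf$ from \cite[Ch.~9]{BR21}. The classes $\nu_k,\ep_k,\kappa_k,\kb$ are $B$-power torsion, and $\kb^6=0$. With $\Delta=B_1/B$, one has \cite[Thm.~9.26]{BR21}
\begin{equation}\label{KO}
\begin{gathered}
\pi_*tmf[B^{-1}]=\bZ_2[B^{\pm1},\Delta]\{1,C\}\oplus\bF_2[B^{\pm1},\Delta]\{\eta,\eta^2\},\\
B_k=B\Delta^k,\quad C_k=C\Delta^k,\quad \eta_k=\eta\Delta^k,\quad D_k=\tfrac{8}{\gcd(k,8)}\Delta^k,\quad M=\Delta^8.
\end{gathered}
\end{equation}
Adding $\kb^4$ to $B_3$ if necessary, we assume that $\kb B_3$ is not detected by $g^5$.

Lift these generators to $A$, keeping their names, with the reductions given in Table \ref{tabnames}. Let $\tw$, $TB_2$ and $TB_6$ be lifts of $2$, $2B_2$ and $2B_6$. Put $x_{62}=\partial(\beta w_2)$ and $x_{158}=\partial(\beta w_2^3)$.

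Each class $y$ in Table \ref{tabnames} other than $\kb,\eta_1,M$ has a \emph{shift} $y^+$, with reduction $w_2^2\rho(y)$. Its name is obtained by raising the index by four, with the conventions $\tw^+=D_4$ and $x_{62}^+=x_{158}$. We call all these elements the \emph{named classes}. Four of the lifts, $C_2$, $C_5$, $C_6$ and $D_5$, will be normalized below.

\subsection{Differentials}
The following summarizes \cite[Ch.~5, Tables 5.1--5.9]{BR21}. To save space, our tables write each target as the reduction of a product of named classes.

\begin{theorem}[Bruner--Rognes]\label{BR}
\leavevmode
\begin{enumerate}
\item The differential $d_2$ is $w_2^2$-linear. It vanishes on $c_0,\delta,c_0w_2,\delta w_2$, and on the other generators it is given by Table \ref{tabd2}. Also $d_3(w_2^2)=\beta g^4$, and $d_r=0$ for $r\geq5$.
\item For $r=3,4$, the targets of the differentials $d_r(e)$ in Table \ref{tablong} form a basis of $(\Bd_r/\Bd_{r-1})[w_1^{-1}]$ over $\bF_2[w_1^{\pm1},w_2^2]$. Before localization, $\Bd_4$ lies in the span of $\Bd_2$, the $\bF_2[w_1,w_2^2]$-multiples of these targets, and the monomials in $\gamma,g,w_2^4$.
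\item Multiplication by $w_1$ is injective on $\Bd_2$ and on $\Bd_4/\Bd_3$. The $w_1$-power torsion in $\Bd_3/\Bd_2$ is spanned by the classes $d_3(h^jw_2^{4c+2})=h^{j+19}w_2^{4c}$ with $j\in\{0,4,5\}$ or $j\geq8$. Multiplication by $g$ is injective on this torsion.
\end{enumerate}
\end{theorem}

\section{Synthetic Multiplicative Structure}\label{mult}

We begin with generators, the embedding, and the localization at $\kb$.

\begin{proposition}\label{gens}
The $S$-module $A$ is generated by the following $62$ elements:
\begin{enumerate}
\item $\eta_1^a$ and $\eta_1^aB_4$ for $0\leq a\leq3$, together with $D_4$, $\eta_4$, $\nu_4$ and $\eta_1\eta_4$;
\item the $25$ elements
\begin{gather*}
\ep,\ \kappa,\ \nu_1,\ \ep_1,\ \nu_2,\ B_1,\ B_2,\ B_3,\ TB_2,\ x_{62},\ C,\ C_1,\ C_2,\ C_3,\ D_1,\ D_2,\ D_3,\\
\eta_1\kappa,\ \eta_1^2\kappa,\ \eta_1^3\kappa,\ \eta_1\ep_1,\ \ep_1\kappa,\ \eta_1\ep_1\kappa,\ \nu_1\kappa,\ \nu_2\kappa,
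\end{gather*}
and their shifts, where a product is shifted in its last factor.
\end{enumerate}
\end{proposition}

\begin{proof}
Each group in $A$ is a finitely generated $\bZ_2$-module. By Theorem \ref{formal}(4), it is enough to show that the reductions generate $Z$ over $\bF_2[h_0,h_1,h_2,g,w_1,w_2^4]$. The submodule they generate contains the targets in Tables \ref{tabd2} and \ref{tablong}, their $w_2^2$-multiples, and the monomials in $\gamma,g,w_2^4$. So it contains $\Bd_4$, by Theorem \ref{BR}. It also contains the generators of the classical $\mathrm{E}_\infty$-page $Z/\Bd_4$ listed in \cite[Table 5.8]{BR21}.
\end{proof}

\begin{proposition}\label{inj}
The map $A\to A[\tau^{-1}]\times A[B^{-1}]\times A[\kb^{-1}]$ is injective.
\end{proposition}

\begin{proof}
Suppose $y\neq0$ is annihilated by powers of $\tau$, $B$ and $\kb$. After multiplying by a power of $\tau$, we may assume $y=\partial e$ with $e\notin Z$. Then $e$ supports a nonzero differential $d_r$. By \eqref{linear}, $w_1^ne$ and $g^ne$ are permanent cycles for large $n$. Hence $d_r(e)\in\Bd_r/\Bd_{r-1}$ is annihilated by powers of both $w_1$ and $g$, contrary to Theorem \ref{BR}(3).
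\end{proof}

\begin{proposition}\label{G}
The ring $A[\kb^{-1}]$ embeds in $W=\bF_2[\tau,v,h^{\pm1},w_2]/(\tau^2,\tau v)$. For a suitable lift $D_5$, the resulting map $\psi\colon A\to W$ has the values
\[
\begin{array}{c|ccccccccc}
y&B&\kb&\eta_1&\kappa&\nu_1&\ep_1,\,B_1&TB_2&x_{62}&M\\\hline
\psi(y)&v^4&h^4&h^5&v^2h^2&vh^5&vh^6&v^3h^{10}&vh^{12}&w_2^4
\end{array}
\]
It vanishes on the other classes of Table \ref{tabnames}, and $\psi(y^+)=w_2^2\psi(y)$.
\end{proposition}

\begin{proof}
Put $G=A[\kb^{-1}]$ and $P=\bF_2[v,h^{\pm1},w_2^2]$. After inverting $g$, the classes $v$ and $h$ are $d_2$-cycles, $d_2(w_2)=vh^9$, and $d_3(w_2^2)=h^{19}$. Thus $\Bd_2$ becomes $vP$, while $\Bd_3$ and $Z$ both become $vP\oplus\bF_2[h^{\pm1},w_2^4]$.

Since $\kb^6\in\Gamma$, we have $G=\Gamma[\kb^{-1}]$. Now \eqref{layers} gives $\tau^2G=0$ and $\tau G\cong\bF_2[h^{\pm1},w_2^4]$. Also $\tw\in\tau G$, so $2=0$ in $G$. The ideal $\partial(w_2P)$ is annihilated by $\tau$, and $\rho$ maps it isomorphically onto $vP$. Therefore
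\[
G=\partial(w_2P)\oplus\bF_2[\tau,(\eta_1/\kb)^{\pm1},M]/(\tau^2).
\]
Map the first summand to $W$ by $\rho$, and the second by $\eta_1/\kb\mapsto h$ and $M\mapsto w_2^4$. This is an injective ring map which agrees with $\rho$ modulo $\tau$.

The ideal $\tau W$ lies in the degrees $(k,s)$ with $k-5s\equiv5\pmod{32}$. The only named classes in such degrees are $B_3$ and $D_5$, so all other values are given by $\rho$. We arrange $\psi(D_5)=0$ by adding $\tau\kb^6$ if necessary. Finally, $\kb B_3=\tau z$ with $z$ in degree $(100,20)$, where $E$ is spanned by $g^5$. Our choice of $B_3$ gives $\rho(z)=0$. So $\kb B_3\in\tau^2A$, and $\psi(B_3)=0$.
\end{proof}

\subsection{Synthetic Hidden Extensions}
Put $L=A[B^{-1}]$, $\Gamma_L=\Gamma[B^{-1}]$ and $U=B_4/B$, so that $\rho(U)=w_2^2$. The exact sequence and \eqref{linear} localize to $L$ and $E[w_1^{-1}]$. Let $F\subset L$ be the $\bZ_2[\tau,B^{\pm1},U]$-span of
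\begin{equation}\label{F}
\begin{gathered}
\tw^i\cdot\{1,D_1,D_2,D_3,C,C_1,C_2,C_3\}\ \ (i\geq0),\qquad \tw^i\cdot\{B_1,B_3\}\ \ (0\leq i\leq2),\\
B_2,\ TB_2,\ \eta,\ \eta^2,\ \eta_1,\ \eta\eta_1,\ \eta B_2,\ \eta_1^2,\ \eta B_3,\ \eta^2B_3.
\end{gathered}
\end{equation}

\begin{proposition}\label{L}
For suitable choices of $C_2$, $C_5$ and $C_6$, the following hold in $L$.
\begin{enumerate}
\item $M=U^2$, and $y^+=Uy$ for every shift.
\item The nonblank entries of Tables \ref{tabd2} and \ref{tablong} are identities. In particular, $\nu B=\partial\alpha$, so
\begin{equation}\label{nu}
\nu y=B^{-1}\partial(\alpha\rho(y))\qquad\text{for every }y\in L.
\end{equation}
\item The following relations hold:
\begin{gather*}
\tw\eta=\tw\eta_1=0,\quad \tw^3B_1=\tau D_1B,\quad \tw B_2=\tau\,TB_2,\quad \tw\,TB_2=D_2B,\quad \tw^3B_3=\tau D_3B,\\
\eta^3=\tw^2\nu,\quad \eta^2\eta_1=\tw\nu_1,\quad \eta\eta_1^2B=\partial(h_0^2\alpha w_2),\quad \eta B_1=\tau\eta_1B,\quad \eta^2B_2=\tau\eta_1^2B,\\
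\eta\cdot\{D_1,D_2,TB_2,C,C_1,C_2,C_3\}=0,\qquad \eta D_3=\tau\eta_1\kb^2B,\\
\kb B_1=\ep_1\kb,\qquad \kb\cdot\{D_1,D_3,B_2,B_3,C,C_1,C_2,C_3\}=0.
\end{gather*}
\item $L=F\oplus\Gamma_L$, and $F$ embeds in $\pi_*tmf[B^{-1},\tau^{\pm1}]$. The ideal $\Gamma_L$ is an $\bF_2$-vector space. A basis consists of the elements $\partial e$, for $e$ in a basis of $(E/\ker d_2)[w_1^{-1}]$, and the elements $\tau^iB^aU^by$. Here $y$ is in the $d_r$-part of Table \ref{tablong}, $0\leq i\leq r-2$, $a\in\bZ$ and $b\geq0$.
\end{enumerate}
\end{proposition}

This is proved in Section \ref{proofs}. It describes the $S$-module $L$ completely. Products with $\partial e$ are given by \eqref{linear}, products with $\nu$ by \eqref{nu}, and the remaining products by (3) and the two tables. To express any $\partial e$ in the basis, write $e$ modulo $Z$ in terms of the chosen basis of $E/\ker d_2$ and the classes $e$ of Table \ref{tablong}.

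\begin{theorem}\label{main}
The map $(\varphi,\lambda,\psi)\colon A\to\pi_*tmf[\tau^{\pm1}]\times L\times W$ identifies $A$ with the $S$-submodule generated by the images of the $62$ elements of Proposition \ref{gens}. These images are as follows.
\begin{enumerate}
\item Up to the power of $\tau$ fixed by its degree, $\varphi$ sends a named class to its classical namesake. Here $TB_k$ goes to $2B_k$, and $x_{62},x_{158}$ go to $0$.
\item Under $\lambda$, each unshifted generator occurs in \eqref{F} or Table \ref{tablong}, or is rewritten by Table \ref{tabd2}. A shift multiplies the image by $U$.
\item The values of $\psi$ are given by Proposition \ref{G}.
\end{enumerate}
\end{theorem}

\begin{proof}
Combine Propositions \ref{gens}, \ref{inj}, \ref{G} and \ref{L}.
\end{proof}

A hidden extension records the leading term, in the $\tau$-adic filtration, of a product that jumps filtration. So Theorem \ref{main} determines all hidden extensions by elements of $S$. They can be listed as follows.

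\begin{theorem}\label{hidden}
Let $x\in\{\tw,\eta,\nu,\kb\}$, and let $y\in A$ be homogeneous with $\rho(xy)=0$. Then $xy$ is the unique element with the following three images.
\begin{enumerate}
\item $\varphi(xy)$ is the classical product.
\item $\lambda(xy)=x\lambda(y)$ is given by Proposition \ref{L}. Modulo $\tau L$ and the annihilator of $x$, the element $\lambda(y)$ is an $\bF_2[B^{\pm1},U]$-combination of the sources listed for $x$ in Table \ref{tabhidden}.
\item $\psi(xy)=0$ if $x\neq\kb$, and $\psi(\kb y)=h^4\psi(y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The rows of Table \ref{tabhidden} are instances of Proposition \ref{L}, so only the completeness of that table remains. Modulo $\tau L$, write $\lambda(y)$ as $\partial e$ plus a sum of distinct $B^aU^b$-multiples of classes $z$ from \eqref{F} and Table \ref{tablong}.

By Proposition \ref{L}, each product $xz$ is zero, or appears in Table \ref{tabhidden}, or has nonzero reduction. For $x=\nu$ this uses \eqref{nu}: the class $\alpha\rho(z)$ supports a $d_3$ or $d_4$ only for
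\[
z=\eta_1,\ \eta_1\kappa,\ \eta_1^2,\ \eta_1\ep_1,\ \ep_1,\ B_1,\ \ep_1\kappa.
\]
The products with nonzero reduction are of two kinds. Some are distinct members of \eqref{F}, and these cannot cancel in $\Ext$. The others lie in $\Gamma_L$ and have safe type (Definition \ref{type}). If they cancel in $\Ext$, with each other or with $x\,\partial e$, then they cancel in $L$ by Lemma \ref{safe}.

It remains to treat $\partial e$ with $d_2(e)\neq0$. By \eqref{linear}, $x\,\partial e$ is a nonzero multiple of $\tau$ exactly when $\rho(x)e$ supports a $d_3$ or $d_4$. So we divide the $22$ classes $e$ of Table \ref{tablong} by $\rho(x)$, modulo $Z$ and up to powers of $w_1$. The quotients that support a $d_2$ are:
\[
\begin{array}{ll}
h_0\colon& h_2\beta,\quad w_2\cdot\{1,\ d_0,\ g,\ \alpha\beta,\ h_0\beta,\ h_2\beta,\ h_0\alpha e_0\},\\
h_1\colon& w_2\cdot\{1,\ d_0,\ e_0,\ g,\ \gamma\},\\
h_2\colon& h_0\beta,\quad w_2\cdot\{h_0\alpha,\ h_0\beta,\ h_2\beta,\ e_0,\ \alpha^2\},\\
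g\colon& \alpha e_0,\ \beta g,\ \alpha^3.
\end{array}
\]
By Table \ref{tabd2}, their images under $\partial$ are the remaining sources in Table \ref{tabhidden}.
\end{proof}

\subsection{Synthetic Hidden Extension Proofs}\label{proofs}
Unless stated otherwise, the equations in this subsection are in $L$.

\begin{definition}\label{type}
The \emph{type} of an element of degree $(k,s)$ is the pair $(k\bmod 8,\ k-2s\bmod 64)$. The following $34$ types are \emph{exceptional}, and all others are \emph{safe}.
\[
\begin{array}{c|l@{\qquad\qquad}c|l}
k&k-2s&k&k-2s\\\hline
0&4,20,22,26&4&14,16,32,34,38\\
1&3,19,23,25,35,41&5&13,29,31\\
2&20,22,38,40&6&8,10,26,28,32\\
3&17,19,35,37&7&7,23,25
\end{array}
\]
\end{definition}

Types add under multiplication. The elements $B$ and $U$ have type $(0,0)$, and $\tau$ has type $(0,2)$.

\begin{lemma}\label{safe}
In any degree, $\tau\Gamma_L$ has at most one nonzero element, and it has none if the type is safe. Hence an equation of safe type holds in $L$ if it holds in $E[w_1^{-1}]$ and in \eqref{KO}.
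\end{lemma}

\begin{proof}
By \eqref{layers} and Theorem \ref{BR}(2), the associated graded of $\tau\Gamma_L$ is free over $\bF_2[B^{\pm1},U]$. A basis consists of $\tau y$ for the $22$ classes $y$ in Table \ref{tablong}, and $\tau^2y$ for the last $12$ of them. These elements have the $34$ exceptional types, each occurring once.
\end{proof}

Adding the types recorded in the tables, we obtain at once:
\begin{itemize}
\item all identities in Table \ref{tabd2};
\item all products in Table \ref{tablong} whose entry does not contain $\tau$;
\item all relations in Proposition \ref{L}(3), except those for $\eta C_2$ and $\eta D_3$;
\item all relations in Proposition \ref{L}(1), except those for $C_5$ and $C_6$;
\item the relation $\kappa^2=\kb B$, of type $(4,12)$.
\end{itemize}
The lemma also gives the column $\partial e$ of Table \ref{tablong}. Indeed, $\partial e$ lies in $\tau\Gamma_L$ because $d_2(e)=0$, and it is nonzero because no $w_1^ne$ is a permanent cycle.

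\begin{lemma}\label{nine}
All products in Table \ref{tablong} hold.
\end{lemma}

\begin{proof}
From $\tw\kappa=\partial\beta$ and $\tw\kb B=\partial(\alpha e_0)$, formula \eqref{linear} gives
\[
\tw\nu_1\kappa=\partial(\alpha\beta^2)=\partial(e_0\gamma)=\tau\eta\ep_1B,\qquad
\tw\kb^2=B^{-1}\partial(\alpha e_0g)=\tau^2\ep_1B.
\]
Each of the seven products on the left below lies in $\Gamma_L$ and has zero reduction. The calculation on the right exhibits a nonzero multiple of it. By Lemma \ref{safe}, the product is therefore the nonzero element of $\tau\Gamma_L$ in its degree, which is the value stated.
\begin{align*}
\eta^2\kappa&=\tau\ep B,& \eta\cdot\eta^2\kappa&=\tw\nu\cdot\partial\beta=\partial(h_1e_0)\neq0;\\
\eta\eta_1\kappa&=\tau\ep_1B,& \eta\cdot\eta\eta_1\kappa&=\tw\nu_1\kappa=\partial(e_0\gamma)\neq0;\\
\eta\ep_1\kappa&=\tau\eta_1\kappa B,& \eta\cdot\eta\ep_1\kappa&=\kappa\,\partial(\beta g)=\partial(\alpha e_0g)\neq0;\\
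\eta^2\kb&=\tau^2\kappa B,& \eta_1\cdot\eta^2\kb&=\tw\nu_1\kb=\partial(h_0w_2)\neq0;\\
\eta\kappa\kb&=\tau\nu_1B,& \eta\cdot\eta\kappa\kb&=\tau^2\kappa^2B=\tau^2\kb B^2\neq0;\\
\eta\nu_1&=\tau\kb B,& \tau B\cdot\eta\nu_1&=\eta^2\kappa\kb\neq0;\\
\ep\kb&=\tau\kb B,& \tau B\cdot\ep\kb&=\kb\,\partial e_0=\partial(e_0g)\neq0.
\end{align*}
Every other product in the table that contains $\tau$ is one of these nine relations multiplied by $\eta$, $\kappa$, $\kb$ or $\kappa\kb$, using $\kappa^2=\kb B$ and cancelling $B$ where necessary.
\end{proof}

One product needs the cofiber of $\tau^2$.

\begin{lemma}\label{D3}
$\eta D_3=\tau\eta_1\kb^2B$.
\end{lemma}

\begin{proof}
Let $A'=\pi_{*,*}(\stmf\otimes C\tau^2)$. The maps $A\to A'\to E$ are ring maps (\cite[App.~C]{BHS20}; see also \cite[\S1.3.1]{CDvN24}). The fiber of $C\tau^2\to C\tau$ gives an $A'$-linear map $j\colon E\to A'$ of degree $(0,-1)$. Its kernel is $\Bd_2$, and its image is the kernel of $A'\to E$. Choose lifts $a,w\in A'$ of the $d_2$-cycles $\alpha^2$ and $h_0w_2$.

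Let $\partial'\colon A'\to A$ be the $A$-linear boundary map. Then $\tau\,\partial'a=\partial(\alpha^2)$, so $\partial'a\in\Gamma$ reduces to $d_3(\alpha^2)=h_1d_0w_1$, the only nonzero class in degree $(23,9)$. The type $(7,5)$ is safe, so $\partial'a=\eta\kappa B$ in $L$. Since $\eta^2\kappa\neq0$ by Lemma \ref{nine}, we have $\eta a\neq0$. But $h_1\alpha^2=0$, and $E$ is spanned by $e_0w_1$ in degree $(25,8)$. Hence
\[
\eta a=j(e_0w_1).
\]

In $A'$, the elements $D_3$ and $aw$ have the same reduction. They differ by $j$ of a class in degree $(72,16)$. There $E$ is spanned by $h_0^2\alpha^2w_2$, which $h_1$ annihilates. So for every $n\geq0$ we have, in $A'$,
\[
\eta D_3B^n=\eta a\,wB^n=j(h_0e_0w_1^{n+1}w_2)=j(\gamma g^2w_1^{n+1}).
\]
The last step uses $d_2(\alpha d_0w_2)=h_0e_0w_1w_2+\gamma g^2w_1$. By Theorem \ref{BR}(2), $\gamma g^2w_1^{n+1}$ is not in $\Bd_2$. Thus $\eta D_3$ is nonzero in $L$. It lies in $\tau\Gamma_L$, so Lemma \ref{safe} identifies it.
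\end{proof}

\begin{proof}[Proof of Proposition \ref{L}]
Three relations remain, and each is a normalization. By Lemma \ref{safe}, $\eta C_2$ is either $0$ or $\tau^2\eta_1\kb B^2=\eta\cdot\tau\ep_1\kb B$. In the second case, add $\tau\ep_1\kb B$ to $C_2$. Next, $C_5-UC_1$ is $0$ or $\partial(e_0gw_2^2)$, and $C_6-UC_2$ is $0$ or $\tau\ep_5\kb B$. Both errors come from $A$, so we absorb them into $C_5$ and $C_6$.

These changes affect neither $\rho$ nor $\psi$. Classically the corrections are annihilated by $2$, $\eta$, $\nu$, $\kb$ and $B$ \cite[Ch.~9]{BR21}, so they also leave the classical module relations unchanged. This proves (1), (2) and (3).

For (4), the relations in (3) show that $F+\Gamma_L$ is an $S[B^{-1}]$-submodule. It contains the generators of Proposition \ref{gens}, so it equals $L$. By $\tau\tw=2$ and the first line of (3), each degree of $F$ is a sum of cyclic $\bZ_2$-modules, at most one for each power of $\Delta$, and those in stems $1,2$ modulo $8$ are annihilated by $2$. By \eqref{KO}, $F$ injects into $L[\tau^{-1}]$, so $F\cap\Gamma_L=0$.

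Finally, \eqref{layers} and Theorem \ref{BR}(2) show that the stated elements give a basis of the associated graded of $\Gamma_L$. Each is annihilated by $2=\tau\tw$, by exactness and the column $\tw y$ of Table \ref{tablong}.
\end{proof}

\subsection{Other extensions and relations}
To verify a relation in $A$, we check its three coordinates. For example, multiplying a row of Table \ref{tabhidden} by $U$ gives $\tw\nu_5\kb=\tau^2\eta_1\kappa_4B$ in $L$. Both sides vanish under $\psi$, and $\pi_{143}tmf=0$, so this holds in $A$.

In the same way, since $\pi_*tmf$ has no $B$-power torsion in stems $23$, $61$, $73$, $140$, $157$ or $169$, we have in $A$
\begin{equation}\label{examples}
\nu\kb=\eta C_2=\eta C_6=\kb D_5=0,\qquad \eta D_3=\tau\eta_1\kb^2B,\qquad \eta D_7=\tau\eta_1\kb^2B_4.
\end{equation}
The relations with two terms follow in the same way. Put $T\kappa_4=\partial(\beta w_2^2)$.

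\begin{corollary}\label{twoterm}
The following hold in $A$:
\begin{gather*}
D_4\kappa=\tw\kappa_4=T\kappa_4+\tau\eta_1^2\kb^3,\qquad
\eta^2\ep_5=\tw\kappa_4\kb=T\kappa_4\kb+\tau\eta_1^2\kb^4,\\
\nu^2\nu_4=\tau\eta\ep_4+\tau^2\eta_1\kb^4,\qquad
T\kappa_4\kb^2=\tau\eta_1^2\kb^5+\tau^2\ep_1\kappa_4B.
\end{gather*}
\end{corollary}

\begin{proof}
Under $\varphi$, the class $T\kappa_4$ vanishes. What remains follows from the classical relations $D_4\kappa=2\kappa_4=\eta_1^2\kb^3$, $\eta^2\ep_5=\eta_1^2\kb^4$, $\nu^2\nu_4=\eta\ep_4+\eta_1\kb^4$ and $2\kb^2=\ep_1B$ of \cite[Ch.~9]{BR21}.

In $L$ we have $T\kappa_4=U\tw\kappa$ and $\tau\eta_1^2\kb=\tau\kb^4=0$, by Table \ref{tabd2}. The relations then follow from $\eta^2\ep_1=\tw\kappa\kb$, $\nu^3=\tau\eta\ep$ and $\tw\kb^2=\tau^2\ep_1B$.

Finally, $\psi(T\kappa_4)$ is a multiple of $\tau$. It is nonzero because $h^3w_2^2$ supports a $g$-local $d_3$. So it equals $\tau h^{22}=\psi(\tau\eta_1^2\kb^3)$, and the relations hold under $\psi$.
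\end{proof}

\begin{remark}\label{corrections}
Apart from misprints, we found four points where our answer differs from \cite{Mar22}.
\begin{enumerate}
\item The generators $\eta_1^3\kappa$, $\eta_1^3\kappa_4$ and $\eta_1^3B_4$ cannot be omitted. Their images under $\psi$ are $v^2h^{17}$, $v^2h^{17}w_2^2$ and $v^4h^{15}w_2^2$, and no other generator has the same exponents modulo $4$. They do not appear among the additional summands enumerated in \cite[\S3.4]{Mar22}. This matches the difference between our $62$ generators and the $59$ stated there.
\item By \eqref{examples}, the classes $h_0\alpha^2w_2$ and $h_0\alpha^2w_2^3$ support hidden $\eta$-extensions. The vanishing asserted for $D_3$ and $D_7$ in \cite[\S4.4]{Mar22} holds for $D_3+\ep_1\kb^2$ and $D_7+\ep_5\kb^2$, which lift the same classical elements. The bracket $\langle\nu,\kb,\tw D_2\rangle$ used there is not defined synthetically, because $\kb\cdot\tw D_2=\tau\kb^3B\neq0$.
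\item The $\nu$-extension from $TB_6\kb$ in \cite[\S4.5]{Mar22} does not occur, since $\nu\kb=0$.
\item The product $\kb\cdot T\kappa_4\kb$ of \cite[\S4.6]{Mar22} has the additional term of higher filtration shown in Corollary \ref{twoterm}.
\end{enumerate}
\end{remark}

\appendix
\section{Tables}\label{tables}

Table \ref{tabnames} fixes notation. Tables \ref{tabd2} and \ref{tablong} record both the classical differentials, which are input, and the identities in $L$ proved in Section \ref{proofs}.
\begin{itemize}
\item In Table \ref{tabd2}, the reductions of the entries are the classical values $d_2(e)$ and $d_2(ew_2)$. A blank means $d_2(e)=0$. The type of $\partial e$ is that of $\partial(ew_2)$ minus $(0,32)$.
\item In Table \ref{tablong}, an entry $\partial e=\tau^{r-2}yB^a$ corresponds to the classical differential $d_r(e)=\rho(y)w_1^a$.
\item In Table \ref{tabhidden}, each row also stands for its multiples by the elements in the last column.
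\end{itemize}

\begin{longtable}{llll@{\qquad}llll}
\caption{Named classes}\label{tabnames}\\
\toprule
$y$&$\rho(y)$&degree&type&$y$&$\rho(y)$&degree&type\\
\midrule
$\tw$&$h_0$&$(0,1)$&$(0,-2)$&$B_1$&$\alpha g$&$(32,7)$&$(0,18)$\\
$\eta$&$h_1$&$(1,1)$&$(1,-1)$&$C_1$&$h_0\alpha^3$&$(36,10)$&$(4,16)$\\
$\nu$&$h_2$&$(3,1)$&$(3,1)$&$D_2$&$h_0^2w_2$&$(48,10)$&$(0,28)$\\
$\ep$&$c_0$&$(8,3)$&$(0,2)$&$\nu_2$&$h_2w_2$&$(51,9)$&$(3,33)$\\
$B$&$w_1$&$(8,4)$&$(0,0)$&$B_2$&$c_0w_2$&$(56,11)$&$(0,34)$\\
$C$&$h_0^3\alpha$&$(12,6)$&$(4,0)$&$TB_2$&$\alpha^3g+h_0w_1w_2$&$(56,13)$&$(0,30)$\\
$\kappa$&$d_0$&$(14,4)$&$(6,6)$&$C_2$&$h_0^3\alpha w_2$&$(60,14)$&$(4,32)$\\
$\kb$&$g$&$(20,4)$&$(4,12)$&$x_{62}$&$e_0\gamma g+h_0d_0w_2$&$(62,13)$&$(6,36)$\\
$D_1$&$h_0\alpha^2$&$(24,7)$&$(0,10)$&$D_3$&$h_0\alpha^2w_2$&$(72,15)$&$(0,42)$\\
$\eta_1$&$\gamma$&$(25,5)$&$(1,15)$&$B_3$&$\delta w_2$&$(80,15)$&$(0,50)$\\
$\nu_1$&$\alpha\beta$&$(27,6)$&$(3,15)$&$C_3$&$h_0\alpha^3w_2$&$(84,18)$&$(4,48)$\\
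$\ep_1$&$\delta+\alpha g$&$(32,7)$&$(0,18)$&$M$&$w_2^4$&$(192,32)$&$(0,0)$\\
\bottomrule
\end{longtable}

\begin{longtable}{llll@{\qquad}llll}
\caption{The differential $d_2$ and its lift to $L$}\label{tabd2}\\
\toprule
$e$&$\partial e$&$\partial(ew_2)$&type&$e$&$\partial e$&$\partial(ew_2)$&type\\
\midrule
$1$&&$\nu_1\kb$&$(7,27)$&$\alpha\beta$&&$\kappa\kb^3$&$(2,42)$\\
$\alpha$&$\nu B$&$\nu_2B+\eta_1\kappa\kb$&$(3,33)$&$\alpha e_0$&$\tw\kb B$&$TB_2\kb$&$(4,42)$\\
$d_0$&&$\nu_1\kappa\kb$&$(5,33)$&$d_0e_0$&&$\eta_1^2\kb B$&$(6,42)$\\
$\beta$&$\tw\kappa$&$x_{62}$&$(6,36)$&$\alpha^3$&$\tw\nu_1B$&$\eta_1^3B$&$(3,45)$\\
$e_0$&&$\eta_1^2\kappa$&$(0,36)$&$\beta^2$&&$\eta_1\ep_1\kb$&$(5,45)$\\
$\alpha^2$&&$\eta_1\ep_1\kappa$&$(7,39)$&$d_0\gamma$&&$\ep_1\kappa\kb^2$&$(6,48)$\\
$\alpha d_0$&$\nu\kappa B$&$\nu_2\kappa B+\eta_1\kb^2B$&$(1,39)$&$\alpha^2e_0$&&$\kb^4B$&$(0,48)$\\
$\gamma$&&$\ep_1\kb^2$&$(0,42)$&$e_0\gamma$&&$\eta_1^3\kappa$&$(1,51)$\\
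\bottomrule
\end{longtable}

\begin{longtable}{llll|lll}
\caption{The differentials $d_3$ (top) and $d_4$ (bottom), and products in $L$}\label{tablong}\\
\toprule
$y$&type of $y$&$e$&$\partial e$&$\tw y$&$\eta y$&$\kb y$\\
\midrule
$\ep$&$(0,2)$&$e_0$&$\tau yB$&$0$&$\eta\ep$&$\tau\kb B$\\
$\eta\ep$&$(1,1)$&$h_1e_0$&$\tau yB$&$0$&$0$&$\tau\eta\kb B$\\
$\eta\kappa$&$(7,5)$&$\alpha^2$&$\tau yB$&$0$&$\tau\ep B$&$\tau\nu_1B$\\
$\eta\kb$&$(5,11)$&$\beta^2$&$\tau yB$&$0$&$\tau^2\kappa B$&$\tau\nu_1\kappa$\\
$\eta\ep_1$&$(1,17)$&$e_0\gamma$&$\tau yB$&$0$&$\partial(\beta g)$&$\tau\eta_1\kb B$\\
$\kb^2$&$(0,24)$&$h_1w_2$&$\tau yB$&$\tau^2\ep_1B$&$\tau\nu_1\kappa$&$\kb^3$\\
$\kappa\kb^2$&$(6,30)$&$h_1d_0w_2$&$\tau yB$&$\tau^2\ep_1\kappa B$&$0$&$\partial(\alpha\beta w_2)$\\
$\eta_1\ep_1$&$(1,33)$&$h_1e_0w_2$&$\tau yB$&$0$&$0$&$\partial(\beta^2w_2)$\\
$\kb^3$&$(4,36)$&$h_1gw_2$&$\tau yB$&$\tau^2\ep_1\kb B$&$0$&$\partial(\alpha^2e_0w_2)/B$\\
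$\eta_1\kb^2$&$(1,39)$&$h_1\gamma w_2$&$\tau yB$&$0$&$\tau\ep_1\kappa\kb$&$\partial(\alpha d_0gw_2)/B$\\
\midrule
$\kappa$&$(6,6)$&$d_0e_0$&$\tau^2yB^2$&$\partial\beta$&$\eta\kappa$&$\kappa\kb$\\
$\kb$&$(4,12)$&$e_0g$&$\tau^2yB^2$&$\partial(\alpha e_0)/B$&$\eta\kb$&$\kb^2$\\
$\nu_1$&$(3,15)$&$\alpha^2g$&$\tau^2yB^2$&$\partial(\alpha^3)/B$&$\tau\kb B$&$\partial w_2$\\
$\ep_1$&$(0,18)$&$\alpha e_0g$&$\tau^2yB^2$&$0$&$\eta\ep_1$&$\ep_1\kb$\\
$\kappa\kb$&$(2,18)$&$d_0e_0g$&$\tau^2yB^2$&$\partial(\beta g)$&$\tau\nu_1B$&$\kappa\kb^2$\\
$\eta_1\kappa$&$(7,21)$&$h_0w_2$&$\tau^2yB$&$0$&$\tau\ep_1B$&$\eta_1\kappa\kb$\\
$\nu_1\kappa$&$(1,21)$&$\beta^2g$&$\tau^2yB$&$\tau\eta\ep_1B$&$\tau\kappa\kb B$&$\partial(d_0w_2)$\\
$\ep_1\kappa$&$(6,24)$&$\beta g^2$&$\tau^2yB$&$0$&$\tau\eta_1\kappa B$&$\ep_1\kappa\kb$\\
$\eta_1\kb$&$(5,27)$&$e_0\gamma g$&$\tau^2yB^2$&$0$&$\tau\ep_1\kappa$&$\eta_1\kb^2$\\
$\ep_1\kb$&$(4,30)$&$\alpha e_0g^2$&$\tau^2yB^2$&$0$&$\tau\eta_1\kb B$&$\partial(\gamma w_2)$\\
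$\eta_1\kappa\kb$&$(3,33)$&$h_0gw_2$&$\tau^2yB$&$0$&$\tau\ep_1\kb B$&$\partial(\alpha gw_2)$\\
$\ep_1\kappa\kb$&$(2,36)$&$\beta g^3$&$\tau^2yB$&$0$&$\tau\eta_1\kappa\kb B$&$\partial(d_0\gamma w_2)$\\
\bottomrule
\end{longtable}

\begin{longtable}{llll}
\caption{Hidden extensions in $L$, up to multiplication by $B^{\pm1}$ and $U$}\label{tabhidden}\\
\toprule
$x$&source $y$&product $xy$&also multiplied by\\
\midrule
$\tw$&$\kb^2$&$\tau^2\ep_1B$&$\kappa,\ \kb,\ \kappa\kb$\\
&$\nu_1\kb$&$\tau^2\eta_1\kappa B$&$\kappa,\ \kb$\\
&$\tw\nu\kappa$&$\tau\eta\ep B$&\\
&$\nu_1\kappa$&$\tau\eta\ep_1B$&\\
&$\nu\nu_2$&$\tau\kappa\kb^2$&\\
&$\tw\nu_2\kappa$&$\tau\eta_1\ep_1B$&\\
&$D_2\kb$&$\tau\kb^3B$&\\
&$\tw^2B_1$&$\tau D_1B$&\\
&$B_2$&$\tau\,TB_2$&\\
&$\tw^2B_3$&$\tau D_3B$&\\
\midrule
$\eta$&$\eta\kappa$&$\tau\ep B$&\\
&$\eta\kb$&$\tau^2\kappa B$&\\
&$\nu_1$&$\tau\kb B$&$\kappa,\ \kb,\ \kappa\kb,\ \kb^2$\\
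&$\kappa\kb$&$\tau\nu_1B$&$\kappa$\\
&$\eta_1\kappa$&$\tau\ep_1B$&$\kappa,\ \kb,\ \kappa\kb,\ \eta_1$\\
&$\ep_1\kappa$&$\tau\eta_1\kappa B$&$\kappa,\ \kb,\ \kappa\kb$\\
&$D_3$&$\tau\eta_1\kb^2B$&\\
&$B_1$&$\tau\eta_1B$&\\
&$\eta B_2$&$\tau\eta_1^2B$&\\
\midrule
$\nu$&$\nu^2$&$\tau\eta\ep$&\\
&$\nu\nu_2$&$\tau\eta_1\ep_1$&\\
&$\tw\nu_2$&$\tau\kappa\kb^2$&$\kappa$\\
&$\eta_1$&$\tau^2\kb B$&$\kappa,\ \eta_1,\ \eta_1\kappa,\ \ep_1,\ \ep_1\kappa$\\
&$\ep_1$&$\tau^2\nu_1B$&$\kappa$\\
&$B_1$&$\tau^2\nu_1B$&\\
\midrule
$\kb$&$\ep$&$\tau\kb B$&$\eta$\\
&$\eta^2$&$\tau^2\kappa B$&\\
&$\eta\kappa$&$\tau\nu_1B$&$\kappa$\\
&$\eta\eta_1$&$\tau\ep_1\kappa$&\\
&$\eta\ep_1$&$\tau\eta_1\kb B$&\\
&$\tw\kb$&$\tau^2\ep_1B$&$\kappa$\\
&$\tw\nu_1$&$\tau^2\eta_1\kappa B$&\\
&$\tw D_2$&$\tau\kb^3B$&\\
\bottomrule
\end{longtable}

\end{document}
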